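\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{eg}{Example}

\title{``Wheels Within Wheels'': Nonlinear Functionals of Iterated Volatilities and the Number of Hidden Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

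\begin{document}
\maketitle

\begin{abstract}
A price and its volatility have a joint spot covariance matrix. That matrix has a spot covariance of its own, and so on. From $n$ prices on a fixed time interval, we estimate every smooth integrated functional of the $K$-th layer of this hierarchy. The estimators are nonparametric, tolerate finitely many jumps in every layer, and satisfy a feasible stable central limit theorem. Their error is of order $n^{-1/2^K}$ for exact prices and $n^{-1/2^{K+1}}$ under microstructure noise. We prove matching minimax lower bounds for every $K$. The case $K=2$ gives rate-optimal confidence intervals for the integrated leverage correlation from prices alone. Using all layers together, we consistently estimate the minimal number of state variables of an analytic diffusion model from one path. The cost can be doubly exponential: in a volatility cascade, the sample size at which a $K$-th hidden factor of amplitude $\eta$ becomes detectable is of order $\eta^{-2^K}$.
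\end{abstract}

\noindent\textit{Keywords:} leverage effect, volatility of volatility, nonlinear functionals, number of factors, stable central limit theorem, minimax lower bound.

\section{Introduction}\label{sec:intro}
Many questions about a stochastic volatility model concern the way volatility moves. The leverage correlation measures how its shocks align with returns. Volatility betas measure how they spread across assets. The number of volatility factors determines how many instruments a hedge requires. Each of these is a nonlinear feature of the spot covariance matrix of a process that is itself unobserved.

To treat them together, let $X$ be the vector of log-prices and set
\begin{equation}\label{layers}
Z^{(0)}=X,\qquad c^{(k)}=\text{spot covariance of }Z^{(k)},\qquad Z^{(k+1)}=\big(Z^{(k)},c^{(k)}\big).
\end{equation}
We call $Z^{(k)}$ the $k$-th layer. The first layer contains the volatility matrix. The second contains the spot leverage and the spot volatility of volatility. Our estimands are
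\begin{equation}\label{target}
S(g)=\int_0^T g\big(Z^{(K)}_t\big)\ds t ,
\end{equation}
where $T$ is fixed, $K\ge1$ is arbitrary and $g$ is smooth.

The first layer is well understood. Jacod and Rosenbaum \cite{jr13} obtained the rate $n^{-1/2}$ by inserting undersmoothed spot estimates into $g$ and removing a Hessian term. Chen \cite{c24} combined this correction with pre-averaging \cite{pv09,j09} and obtained the rate $n^{-1/4}$ for noisy prices.

In the second layer, there is a developed theory for functionals that are \emph{linear} in $c^{(1)}$. Central limit theorems (CLTs) at the rate $n^{-1/4}$ are known for the covariation of price and volatility \cite{wm14,aflwy17}, for the volatility of volatility \cite{v15}, and for covariations between functions of the volatility matrix \cite{kt24}. With noise the rate is $n^{-1/8}$ \cite{llz22}. Recent work admits price jumps of infinite variation \cite{llyz25} and finds the minimax rates in their presence \cite{l26}. A parametric lower bound goes back to \cite{h02}.

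Much less is known for functionals that are \emph{nonlinear} in $c^{(1)}$, and for deeper layers. Two problems stand out.
\begin{itemize}
\item \textit{Leverage correlation.} Kalnina and Xiu \cite{kx17} introduced $\int_0^T\rho_t\ds t$, where $\rho_t$ is the spot correlation between price and volatility. They gave a consistent estimator based on prices, and a faster one that needs a volatility instrument such as the VIX. The correlation measures in \cite{kt24,llyz25,l26} are ratios of integrated quantities, which are different estimands. To our knowledge, no price-only estimator of $\int_0^T\rho_t\ds t$ has been shown to satisfy a CLT at the optimal rate, even without noise and jumps.
\item \textit{Number of factors.} The procedures of \cite{jlt08,jp13,fp17} find the rank of $c^{(0)}$. This rank cannot exceed the number of assets, so it does not count the factors hidden in volatility. The test of \cite{pr12} asks whether there is any such factor. We know of no consistent nonparametric estimator of their number.
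\end{itemize}
This paper solves the first problem, and solves the second for analytic diffusion models. Both solutions follow from a CLT for \eqref{target} that holds at every depth $K$. We also show that its rate is optimal at every depth. Processes with many hidden layers are used for option expansions in \cite{ct23}, but we are not aware of earlier price-based limit theorems or lower bounds for $K\ge3$.

The main difficulty is that estimation errors are passed from layer to layer. Volatility estimates resemble noisy observations of volatility, an analogy noted in \cite{v15}. However, their errors are biased and are built from the same shocks that drive the signal. Theorems for exogenous noise therefore cannot be applied to them. We identify four properties of an error array that suffice for the CLT, and prove that a suitable pre-averaging step reproduces all four in the next layer. Two further points require care.
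\begin{itemize}
\item \textit{Jumps and localization.} Stopping a process makes its spot covariance jump to zero, which disturbs the hierarchy \eqref{layers}. We work with a modified process whose layers agree with each other only up to a stopping time. A single truncation at the end then handles the jumps of all layers.
\item \textit{Lower bounds.} The likelihood is an integral over several hidden paths. We avoid it by coupling two models through a feedback drift in each layer. At bounded cost in entropy, each feedback squares the distance between the models. The closest precedent is the mean-reverting perturbation of the spot variance in \cite{l26}.
\end{itemize}

Section \ref{sec:model} describes the model and Section \ref{sec:method} the estimators. Section \ref{sec:asymp} contains the CLT and the lower bound. Section \ref{sec:app} treats the two problems above, and Section \ref{sec:conc} concludes. Formal assumptions and proofs are in the appendices.

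\section{Setting}\label{sec:model}
\subsection{Signal}
The $\R^d$-valued process $X$ lives on a filtered space $(\Omega,\F,(\F_t),\Prob)$ satisfying the usual conditions. We suppose that $Z^{(0)},\dots,Z^{(K)}$ are It\^o semimartingales with locally bounded coefficients and finitely many jumps on bounded intervals. Spot covariances always refer to continuous martingale parts. The precise statement is Assumption \ref{A1}. It allows
\begin{itemize}
\item drifts with no regularity in time;
\item arbitrary dependence between layers, and singular spot covariances;
\item arbitrary jump times and sizes, including common jumps of several layers.
\end{itemize}
A smooth function of a diffusion with smooth coefficients satisfies it for every $K$.

\subsection{Noise}
The $i$-th observation error is $\Lambda_{i\Delta_n}\chi_i$. The vectors $\chi_i$ are i.i.d., standardized and independent of $\F$. The matrix process $\Lambda$ is an It\^o semimartingale that may depend on the signal. See Assumption \ref{A2}.

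\subsection{Sampling}
Let $\Delta_n=T/n$. For $i=0,\dots,n$ we observe
\[
Y_i=X_{i\Delta_n}\quad\text{(exact case)}\qquad\text{or}\qquad Y_i=X_{i\Delta_n}+\Lambda_{i\Delta_n}\chi_i\quad\text{(noisy case)}.
\]
In the exact case we put $\Lambda=0$. The rate at depth $K$ is
\begin{equation}\label{rate}
\varrho_n=n^{-1/2^{K}}\quad\text{(exact case)},\qquad \varrho_n=n^{-1/2^{K+1}}\quad\text{(noisy case)}.
\end{equation}

\subsection{Notation}
When a symmetric matrix appears inside a vector, as in \eqref{layers}, it is listed through its upper triangular entries. Gradients are row vectors and $Df$ is a Jacobian. We write $x^{\otimes2}=xx^\T$ and $A:B=\operatorname{tr}(AB^\T)$. The relation $a_n\lesssim b_n$ means $a_n\le Cb_n$ for a constant $C$, and $a_n\asymp b_n$ means that this holds in both directions. We write $\zeta_n\overset{\mathcal L-s}{\longrightarrow}\mathcal{MN}(0,V)$ for $\F$-stable convergence to a mixed normal law. That is, $\E[\eta e^{\mathrm iu\zeta_n}]\to\E[\eta e^{-u^2V/2}]$ for all $u\in\R$ and all bounded $\F$-measurable $\eta$.

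\section{Methodology}\label{sec:method}
The estimator is built in four steps:
\begin{enumerate}
\item[i.] lift the data, one layer at a time, to proxies of $Z^{(K)}$;
\item[ii.] average these proxies over short windows;
\item[iii.] apply $g$ and subtract the bias caused by its curvature;
\item[iv.] discard abnormally large terms and sum the others.
\end{enumerate}
Step i uses pre-averaging on disjoint blocks \cite{pv09} together with sample splitting. Steps ii and iii adapt the correction of \cite{jr13,c24}.

\subsection{Proxies of the hidden layers}
For each layer $k$ we construct a mesh $\delta_k$ and variables $Y^{(k)}_i$, $i\ge1$. The variable $Y^{(k)}_i$ is computed from the data in $[(i-1)\delta_k,i\delta_k]$ and serves as a proxy of $Z^{(k)}_{(i-1)\delta_k}$. We start from
\begin{equation}\label{start}
\begin{array}{lll}
\delta_0=\Delta_n, & Y^{(0)}_i=Y_i & \text{(noisy case)},\\[2pt]
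\delta_1=\Delta_n, & Y^{(1)}_i=\big(Y_i,\ \Delta_n^{-1}(Y_i-Y_{i-1})^{\otimes2}\big) & \text{(exact case)}.
\end{array}
\end{equation}

Fix $\theta>0$. Given the proxies of layer $k$, put
\begin{equation}\label{mesh}
\ell=\ell_k=4\big\lceil \theta/(4\sqrt{\delta_k})\big\rceil,\qquad h=\delta_{k+1}=\ell_k\delta_k,
\end{equation}
and cut them into consecutive blocks of length $\ell$. Define the weights
\[
a_i=(\one_{\{i>\ell/2\}}-\one_{\{i\le\ell/2\}})\one_{\{i\text{ odd}\}},\qquad
a'_i=(\one_{\{i>\ell/2\}}-\one_{\{i\le\ell/2\}})\one_{\{i\text{ even}\}}.
\]
If $y_1,\dots,y_\ell$ are the proxies in the $j$-th block, let $A=\frac4\ell\sum_ia_iy_i$, $A'=\frac4\ell\sum_ia'_iy_i$, and
\begin{equation}\label{lift}
Y^{(k+1)}_j=\Big(\frac1\ell\sum_{i=1}^\ell y_i,\ \ \frac{3}{2h}\big(AA'^{\T}+A'A^\T\big)\Big).
\end{equation}
We call \eqref{lift} the \emph{lift}. The contrasts $A$ and $A'$ contain almost the same signal but use different proxies. Hence no estimate of the error variance is needed at this step.

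\subsection{Correction of the curvature bias}
Fix $\kappa\in(1/3,1/2)$ and put
\begin{equation}\label{window}
w=\lceil\delta_K^{-\kappa}\rceil,\qquad H=w\delta_K,\qquad J=\lfloor T/H\rfloor .
\end{equation}
For $j=0,\dots,J-1$, compute the mean and covariance of the proxies in the $j$-th window:
\[
\bar Y_j=\frac1w\sum_{i=1}^wY^{(K)}_{jw+i},\qquad
\widehat\gamma_j=\frac1w\sum_{i=1}^w\big(Y^{(K)}_{jw+i}-\bar Y_j\big)^{\otimes2}.
\]
The leading bias of $g(\bar Y_j)$ is estimated by $(2w)^{-1}\nabla^2g(\bar Y_j):\widehat\gamma_j$. This expression has the same form at every depth, with or without noise.

\subsection{Estimators of functionals}
We require
\begin{equation}\label{gcond}
g\in\mathcal C^3(\mathcal O;\R),\quad\text{where $\mathcal O$ is open and a.s.\ contains the closure of }\{Z^{(K)}_t:t\le T\}.
\end{equation}
Let $[x]_n=x\one_{\{|x|\le\log n\}}$.

\begin{defn}\label{def.est}
The estimator of $S(g)$ and the associated variance estimator are
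\[
\widehat S(g)=H\sum_j\Big[g(\bar Y_j)-\frac1{2w}\nabla^2g(\bar Y_j):\widehat\gamma_j\Big]_n,\qquad
\widehat V(g)=H\sum_j\Big[\nabla g(\bar Y_j)\,\widehat\gamma_j\,\nabla g(\bar Y_j)^\T\Big]_n .
\]
The sums run over those $j<J$ for which $\bar Y_j\in\mathcal O$. Empty sums are zero.
\end{defn}

\subsection{Tuning parameters}
The choices above balance the following terms.
\begin{itemize}
\item In a contrast $A$, the signal has size $(\ell_k\delta_k)^{1/2}$ and the error has size $\ell_k^{-1/2}$. Equating them gives \eqref{mesh}. Thus $\delta_{k+1}\asymp\delta_k^{1/2}$, and $\delta_K^{1/2}\asymp\varrho_n$.
\item The condition $\kappa>1/3$ makes the cubic Taylor remainder, of order $w^{-3/2}$, negligible relative to $\delta_K^{1/2}$.
\item The condition $\kappa<1/2$ gives $H\log n=o(\delta_K^{1/2})$. Then the movement of $Z^{(K)}$ inside a window causes no asymptotic bias, and finitely many windows may be spoiled by jumps.
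\end{itemize}

\section{Asymptotics and Inference}\label{sec:asymp}
\subsection{Elements}
For a positive semidefinite matrix $x$, let $\Sigma(x)$ be the covariance matrix of $G^{\otimes2}$ when $G\sim\mathcal N(0,x)$. Its entries are $\Sigma(x)^{jk,lm}=x^{jl}x^{km}+x^{jm}x^{kl}$. The error covariances of the proxies are given by the recursion
\begin{equation}\label{gamma}
\gamma^{(0)}=\Lambda\Lambda^\T,\qquad
\gamma^{(k+1)}=\diag\Big(0,\ \Sigma\big(c^{(k)}+12\theta^{-2}\gamma^{(k)}\big)+\Sigma\big(12\theta^{-2}\gamma^{(k)}\big)\Big).
\end{equation}
The two diagonal blocks correspond to $Z^{(k)}$ and $c^{(k)}$. Define
\begin{equation}\label{avar}
V(g)=\int_0^T\nabla g\big(Z^{(K)}_t\big)\,\gamma^{(K)}_t\,\nabla g\big(Z^{(K)}_t\big)^\T\ds t .
\end{equation}

\subsection{Central limit theorem}
\begin{thm}\label{CLT}
Let $K\ge1$. Suppose that Assumptions \ref{A1} and \ref{A2} and condition \eqref{gcond} hold. In both the exact and the noisy case, $\delta_K^{1/2}\asymp\varrho_n$ and
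\[
\delta_K^{-1/2}\big[\widehat S(g)-S(g)\big]\overset{\mathcal L-s}{\longrightarrow}\mathcal{MN}\big(0,V(g)\big),\qquad
\widehat V(g)\overset{\Prob}{\longrightarrow}V(g).
\]
Moreover, if $\mathcal P$ is a uniform family of models in the sense of Definition \ref{def.loc}, then
\begin{equation}\label{uniform}
\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{\Prob\in\mathcal P}\Prob\big(|\widehat S(g)-S(g)|>x\varrho_n\big)=0 .
\end{equation}
\end{thm}
For $K=1$ these are the rates of \cite{jr13,c24}, where more general jumps are allowed. The new cases are $K\ge2$.

\subsection{Confidence intervals}
Stable convergence permits division by a consistent estimate of the random standard deviation.
\begin{corol}\label{feasible}
Under the conditions of Theorem \ref{CLT}, conditionally on $\{V(g)>0\}$,
\[
\big[\delta_K\widehat V(g)\big]^{-1/2}\big[\widehat S(g)-S(g)\big]\longrightarrow\mathcal N(0,1)\quad\text{in law}.
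\]
\end{corol}

\subsection{Optimality of the rates}
The rate $\varrho_n$ cannot be improved even in smooth one-parameter families without drift or jumps. Let $B$ be a scalar Brownian motion and $W$ an independent multivariate one. With fixed initial values, consider the scalar processes
\begin{equation}\label{triangular}
\mathrm dX=s(\xi^1)\ds B+\sigma_0(\xi^1)\ds W,\qquad
\mathrm d\xi^j=\sigma_j(\xi^1,\dots,\xi^{j+1})\ds W\quad(1\le j<K),
\end{equation}
where $\xi^K\equiv\vartheta$ is a real parameter. The function $s$ and the row vectors $\sigma_j$ are smooth and bounded, with bounded derivatives. We assume that $\inf s>0$, and that the matrix $\sigma$ with rows $\sigma_1,\dots,\sigma_{K-1}$ has $\sigma\sigma^\T$ uniformly positive definite. In the noisy case, the errors are i.i.d.\ Gaussian with a fixed positive variance.

By It\^o's formula, $Z^{(K)}$ is a smooth function of $(X,\xi^1,\dots,\xi^{K-1},\vartheta)$. Suppose that $\mathcal O$ contains the range of this function. Then the models with $\vartheta$ in a compact interval form a uniform family, so \eqref{uniform} applies to them.

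\begin{thm}\label{lower}
In model \eqref{triangular}, suppose that $g(Z^{(K)})=G(\xi^1,\dots,\xi^{K-1},\vartheta)$, where $G$ has bounded first and second derivatives. Suppose also that, at $\vartheta=\vartheta_0$,
\[
I=\int_0^T\partial_\vartheta G(\xi^1_t,\dots,\xi^{K-1}_t,\vartheta_0)\ds t
\]
is nonzero with positive probability. Then there is $a>0$ such that, for every neighbourhood $\Theta$ of $\vartheta_0$,
\[
\liminf_{n\to\infty}\ \inf_{\widetilde S_n}\ \sup_{\vartheta\in\Theta}\ \Prob_\vartheta\big(|\widetilde S_n-S(g)|>a\varrho_n\big)>0 .
\]
The infimum is over all functions of the data.
\end{thm}
Section \ref{sec:cost} exhibits, for every $K$, a functional with $G=\vartheta$. Hence both exponents in \eqref{rate} are sharp at every depth.

\section{Applications}\label{sec:app}
\subsection{The integrated leverage correlation}
Let $d=1$ and write
\[
c=c^{(0)},\qquad c^{(1)}=\begin{pmatrix}c&\zeta\\ \zeta&v\end{pmatrix},\qquad \rho=\frac{\zeta}{\sqrt{cv}}.
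\]
Then $\rho=g(Z^{(2)})$, where $g$ reads $c$ from the coordinate $c^{(0)}$.

\begin{prop}\label{leverage}
Suppose that Assumptions \ref{A1} and \ref{A2} hold with $K=2$, and that $\inf_{t\le T}c_tv_t>0$ a.s. Then
\[
\delta_2^{-1/2}\Big[\widehat S(g)-\int_0^T\rho_t\ds t\Big]\overset{\mathcal L-s}{\longrightarrow}
\mathcal{MN}\Big(0,\int_0^T\Big[1-\frac{\rho_t^2}2+(1-\rho_t^2)x_t+\rho_t^2x_t^2\Big]\ds t\Big),
\]
where $x=24\,[(c+\nu)^2+\nu^2]/(\theta^2v)$ and $\nu=12\Lambda^2/\theta^2$. The studentized error is asymptotically standard normal. The rate is $n^{-1/4}$ for exact prices and $n^{-1/8}$ for noisy prices, and both rates are minimax optimal.
\end{prop}

\subsection{The number of hidden factors}
Let $X=f(\xi)$, where $\xi$ is a diffusion that never leaves a connected open set $\mathcal D\subset\R^m$. Its drift is continuous and its diffusion matrix $\mathsf a$ is positive definite. Both $\mathsf a$ and the nonconstant map $f$ are real analytic. None of these objects is known, and neither is $m$.

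The dimension $m$ is not identifiable, since one can always add irrelevant state variables. To find an identifiable substitute, put
\[
f_0=f,\qquad f_{k+1}=\big(f_k,\ Df_k\,\mathsf a\,Df_k^\T\big),\qquad r_k=\max_{x\in\mathcal D}\rank Df_k(x),\qquad r^*=\max_kr_k .
\]
By It\^o's formula, $Z^{(k)}=f_k(\xi)$. The construction parallels the observability rank of nonlinear control \cite{hk77}, with quadratic covariations in place of Lie derivatives.

Let $\mathsf e_j(c)$ be the sum of the principal $j\times j$ minors of $c$. Let $\widehat S_{k,j}$ be the estimator of $\int_0^T\mathsf e_j(c^{(k)}_t)\ds t$ given by Definition \ref{def.est} with $K=k+1$. With $\max\emptyset=0$, define
\[
\widehat r_k=\max\{j\ge1:\widehat S_{k,j}>1/\log n\},\qquad
\widehat k=\min\{k\ge0:\widehat r_{k+1}\le\widehat r_k\},\qquad \widehat r=\widehat r_{\widehat k}.
\]
The procedure terminates, because at a large enough depth no window fits into $[0,T]$.

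\begin{prop}\label{factors}
The sequence $r_k$ increases strictly until it reaches $r^*$. Furthermore:
\begin{enumerate}
\item[(a)] $\Prob(\widehat r=r^*)\to1$ in the exact case, and in the noisy case under Assumption \ref{A2}.
\item[(b)] Let $X'$ be a smooth function of a nonexplosive diffusion with continuous drift and a smooth diffusion matrix of rank less than $r^*$ everywhere. Then the laws of $X$ and $X'$ on $[0,T]$ are mutually singular.
\item[(c)] For Lebesgue-almost every starting point of $\xi$, there are a neighbourhood of it, a smooth map $\pi$ from that neighbourhood to $\R^{r^*}$, and an equivalent probability measure with the following property. Until $\xi$ leaves the neighbourhood or time $T$ is reached, $\pi(\xi)$ is an autonomous driftless elliptic diffusion and $X$ is a function of $\pi(\xi)$.
\end{enumerate}
\end{prop}
By (b), no smooth model with fewer than $r^*$ state variables, or fewer than $r^*$ Brownian motions, can reproduce the price. By (c), $r^*$ of them suffice locally, up to an equivalent change of measure. This last qualification is unavoidable, since one path cannot consistently distinguish equivalent laws.

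\begin{eg}
Assume the Feller conditions and imperfect correlations. For the Heston model, $(r_0,r_1,r_2)=(1,2,2)$. Now let the variance be $v_1+v_2$, a sum of two independent square-root processes with diffusion coefficients $\alpha_i\sqrt{v_i}$, where $\alpha_1^2\ne\alpha_2^2$. The second layer contains $\alpha_1^2v_1+\alpha_2^2v_2$, so $(r_0,r_1,r_2,r_3)=(1,2,3,3)$. Thus $\widehat r$ separates the two models using one asset, although $c^{(0)}$ has rank one in both.
\end{eg}

\subsection{The cost of detecting a factor}\label{sec:cost}
Let $\phi=2+\tanh$. With independent Brownian motions, consider the cascade
\begin{equation}\label{cascade}
\mathrm dX=\phi(\xi^1)\ds B,\qquad \mathrm d\xi^j=\phi(\xi^{j+1})\ds W^j\quad(1\le j<K),\qquad \xi^K=\eta W^* .
\end{equation}
Define functions of the successive layers by $g_0(x)=x$ and
\begin{equation}\label{gk}
g_{k+1}(z,c)=\phi^{-1}\Big(\big[\nabla g_k(z)\,c\,\nabla g_k(z)^\T\big]^{1/2}\Big).
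\end{equation}
The function $g_{k+1}$ is smooth on the open set where $g_k$ is defined and the bracket lies in $(1,9)$. By the chain rule and induction, $g_k(Z^{(k)})=\xi^k$ for $1\le k\le K$. If $\xi^K$ is replaced by a constant $\vartheta$, then $g_K$ therefore satisfies the conditions of Theorem \ref{lower} with $G=\vartheta$.

\begin{prop}\label{detect}
In model \eqref{cascade}, $r^*=K$ if $\eta=0$ and $r^*=K+1$ if $\eta>0$. Consider testing $\eta=0$ against $\eta=\eta_n\in(0,1]$, from exact data or under i.i.d.\ Gaussian noise of fixed positive variance.
\begin{enumerate}
\item[(a)] If $\eta_n/\varrho_n\to0$, the total variation distance between the two laws of the data tends to zero.
\item[(b)] If $\eta_n/\varrho_n\to\infty$, the test that rejects when $|\widehat S(g_K)|>(\eta_n\varrho_n)^{1/2}$ has both error probabilities tending to zero.
\end{enumerate}
\end{prop}
The critical sample size is thus $\eta^{-2^K}$ for exact prices and $\eta^{-2^{K+1}}$ for noisy prices.

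\section{Conclusion}\label{sec:conc}
Smooth integrated functionals of every volatility layer admit feasible, rate-optimal inference from prices alone. Each additional layer takes a square root of the effective sample size, and microstructure noise costs as much as one layer. The second layer yields confidence intervals for the integrated leverage correlation. The whole hierarchy determines the number of state variables of an analytic diffusion model.

The lower bounds also show a practical limit: deep factors are identifiable, but can require far more prices than any market supplies. We have assumed regular sampling and finitely many jumps, and have not minimized the asymptotic variance. Efficient constants and the effect of infinitely many jumps on nonlinear functionals of deep layers are not settled here.

\appendix
\section{Assumptions}\label{sec:assump}
Let $\mathcal I$ be the class of adapted c\`adl\`ag processes of the form
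\[
Z_t=Z_0+\int_0^tb_s\ds s+M_t+\sum_{0<s\le t}(Z_s-Z_{s-}).
\]
Here $M$ is a continuous local martingale with $\langle M\rangle_t=\int_0^tc_s\ds s$, and the sum has a.s.\ finitely many nonzero terms. The drift $b$ and the spot covariance $c$ are progressively measurable, and are bounded on $[0,\tau_m)$ for some stopping times $\tau_m\uparrow\infty$. We call $b\ds t+\mathrm dM$ the continuous increment of $Z$. By the Kunita--Watanabe inequality, a vector of processes in $\mathcal I$ is again in $\mathcal I$.

\begin{assumption}[signal]\label{A1}
$X\in\mathcal I$, and each of $c^{(0)},\dots,c^{(K-1)}$ has a version in $\mathcal I$. These versions are used in \eqref{layers}.
\end{assumption}

\begin{assumption}[noise]\label{A2}
$\Lambda\in\mathcal I$. The $\chi_i$ are defined on an extension of the space and are i.i.d.\ and independent of $\F$. They have mean zero, identity covariance and finite moments of all orders.
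\end{assumption}

\begin{defn}\label{def.loc}
Let $L<\infty$ and let $\mathcal K\subset\mathcal O$ be compact. A stopping time $\tau$ is an $(L,\mathcal K)$-localization if the following hold on $[0,\tau)$: $Z^{(K)}\in\mathcal K$; $|\Lambda|\le L$; and $(Z^{(K)},\Lambda)$ has at most $L$ jumps and has drift and spot covariance bounded by $L$.

A family of models with a common law of $\chi_i$ is \emph{uniform} if for each $\epsilon>0$ there is one pair $(L,\mathcal K)$ such that every model has an $(L,\mathcal K)$-localization with $\Prob(\tau\le T)\le\epsilon$.
\end{defn}
A single model satisfying Assumptions \ref{A1} and \ref{A2} and condition \eqref{gcond} is a uniform family.

\section{Preliminaries for the proofs}\label{sec:prelim}
Fix an $(L,\mathcal K)$-localization $\tau$. Enlarge the space by an independent Brownian motion $\widetilde W$, and put
\[
\G_t=\F_t\vee\sigma(\widetilde W_s:s\le t)\vee\sigma(\chi_i:i\Delta_n\le t),\qquad \E_t=\E[\,\cdot\,|\G_t].
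\]
Every $(\F_t)$-martingale is a $(\G_t)$-martingale. On a grid with points $t_i$ and mesh $\delta$, we abbreviate $\E_{t_i}$ to $\E_i$ and write $\Delta_iN=N_{t_i}-N_{t_{i-1}}$. All grids below cover $[0,JH]$ and refine the windows $[s_j,s_{j+1}]$, where $s_j=jH$.

\medskip\noindent\textbf{I. Modified processes.}
Let $R_j$ be the minimum of $\tau\vee s_j$ and the first jump time of $(Z^{(K)},\Lambda)$ strictly after $s_j$. Define the predictable set $\mathcal A_n=\bigcup_j(s_j,R_j\wedge s_{j+1}]$. Since $H\to0$ and there are finitely many jumps,
\begin{equation}\label{active}
\one_{\mathcal A_n}\to\one_{[0,\tau)}\qquad \Prob\otimes\mathrm dt\text{-a.e.\ on }\Omega\times[0,T].
\end{equation}
We now define continuous processes separately on each closed window.

The pair $(\widetilde Z,\widetilde\Lambda)$ starts from $(Z^{(K)},\Lambda)_{s_j}\one_{\{\tau>s_j\}}$. It follows the continuous increment of $(Z^{(K)},\Lambda)$ on $\mathcal A_n$ and is constant elsewhere. It is bounded and has bounded drift and spot covariance. Let $\widetilde c$ be the part of $\widetilde Z$ that corresponds to $c^{(K-1)}$. This matrix is positive semidefinite.

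The process $U$ starts from $Z^{(K-1)}_{s_j}\one_{\{\tau>s_j\}}$. It follows the continuous increment of $Z^{(K-1)}$ on $\mathcal A_n$, and has increment $\widetilde c^{\,1/2}\mathrm d\widetilde W$ elsewhere. From now on we write
\[
\mathrm dU=b^n\ds t+\mathrm dM,\qquad\text{so that}\qquad |b^n|\le L,\quad \mathrm d\langle M\rangle=\widetilde c\ds t .
\]
For $k<K$, let $U^{(k)}$ be the subvector of $U$ that corresponds to $Z^{(k)}$, and let $\widetilde c^{(k)}$ be the matching block of $\widetilde c$. Define $\widetilde\gamma^{(k)}$ by \eqref{gamma} from $\widetilde\Lambda$ and these blocks. It is a polynomial in $(\widetilde c,\widetilde\Lambda)$ and is positive semidefinite.

\medskip\noindent\textbf{II. Modified errors.}
We define arrays $e^{(k)}$ on the grids of mesh $\delta_k$. The initial array is
\[
e^{(0)}_i=\Delta_iU^{(0)}+\widetilde\Lambda_{t_i}\chi_i\quad\text{or}\quad
e^{(1)}_i=\Big(\Delta_iU^{(0)},\ \Delta_n^{-1}(\Delta_iU^{(0)})^{\otimes2}-\widetilde c^{(0)}_{t_{i-1}}\Big),
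\]
in the noisy and the exact case respectively. Given $e^{(k)}$ with $k<K$, apply the lift \eqref{lift} to $y_i=U^{(k)}_{t_{i-1}}+e^{(k)}_i$. Subtract the value of $(U^{(k)},\widetilde c^{(k)})$ at the start of each block. The result is $e^{(k+1)}$.

Call window $j$ \emph{clean} if $R_j>s_{j+1}$. On a clean window all modified processes equal the original ones. By induction on $k$,
\begin{equation}\label{clean}
Y^{(k)}_i=Z^{(k)}_{t_{i-1}}+e^{(k)}_i\qquad\text{on clean windows}.
\end{equation}
On $\{\tau>T\}$, at most $L$ windows are not clean.

\medskip\noindent\textbf{III. Orders of magnitude.}
For random variables indexed by the cells of a grid, $x_i=O(u_n)$ means that $\max_i\|x_i\|_p\le C_pu_n$ for every finite $p$ and all large $n$. The constants depend only on $L,\mathcal K,g,K,d,T,\theta,\kappa$ and the law of $\chi_i$. We write $x_i=o(u_n)$ if, in addition, the average over $i$ of $\|x_i\|_1/u_n$ tends to zero. By interpolation, the same then holds for every $L^p$ norm. Hence $o(u_n)O(u_n')=o(u_nu_n')$. Both orders are preserved by conditional expectations and by averaging over blocks.

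The Burkholder inequalities show that $\widetilde Z$, $\widetilde\Lambda$, $\widetilde\gamma^{(k)}$ and $M$ have increments $O(u^{1/2})$ over time spans $u$ inside a window. Also, $|\E_t[\widetilde c_{t+u}-\widetilde c_t]|\lesssim u$ inside a window.

\medskip\noindent\textbf{IV. Step approximation.}
Suppose that $F^n\to F$ in $L^2(\Prob\otimes\mathrm dt)$, with $F$ progressively measurable. For any grids with mesh tending to zero, there are processes $\bar F^n$, constant on each cell and measurable at its left end, such that $F^n-\bar F^n\to0$ in $L^2$. If $F$ is bounded, they can be chosen with the same bound. This follows from the density of bounded continuous adapted processes.

By \eqref{active}, this applies to $b^n$. It also applies to $\mathrm d\langle M,N\rangle/\mathrm dt$ for any square-integrable $(\F_t)$-martingale $N$. Indeed, $N$ is orthogonal to $\widetilde W$, so this density equals $\one_{\mathcal A_n}F$ for a fixed process $F$. The Kunita--Watanabe inequality gives $F\one_{[0,\tau)}\in L^2$.

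\medskip\noindent\textbf{V. Gaussian moments.}
The next lemma is Lindeberg's replacement argument for polynomials.
\begin{lem}\label{gauss}
Let a block $(t,t+h]$ have $\ell\asymp1/h$ cells. Let $x_i=O(1)$ be martingale differences on these cells. Suppose that $\E_{i-1}x_i^{\otimes2}=P_i+O(h^{1/2})$, where the $P_i$ are bounded, positive semidefinite and $\G_t$-measurable. Then, for every polynomial $f$,
\[
\E_tf\Big(\ell^{-1/2}\sum_ix_i\Big)=\int f\ds\mathcal N\Big(0,\frac1\ell\sum_iP_i\Big)+O(h^{1/2}).
\]
\end{lem}
\begin{proof}
Let $S_i=\ell^{-1/2}\sum_{i'\le i}x_{i'}=O(1)$. Let $f_i$ be the convolution of $f$ with $\mathcal N(0,\ell^{-1}\sum_{i'>i}P_{i'})$. It is a polynomial with bounded $\G_t$-measurable coefficients. By Taylor's formula, both $\E_{i-1}f_i(S_i)$ and $f_{i-1}(S_{i-1})$ equal
\[
f_i(S_{i-1})+\frac1{2\ell}\nabla^2f_i(S_{i-1}):P_i+O(\ell^{-3/2}).
\]
Apply $\E_t$ to their difference and sum over $i$.
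\end{proof}

\section{Derivation for Theorem \ref{CLT}}
\subsection{Admissible errors}
For an array $x_i$ at mesh $\delta$ and a square-integrable martingale $N$, put
\[
\mathcal R(x,N)=\delta^{1/2}\sum_i\big\|\E_{i-1}[x_i\,\Delta_iN]\big\|_1 .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\mathcal R(x,N)\le\Big(\delta\sum_i\|x_i\|_2^2\Big)^{1/2}\|N_T-N_0\|_2 .
\end{equation}

\begin{defn}
An array $e_i$ at mesh $\delta$ is \emph{admissible with covariance} $\gamma$ if $e_i=\e_i+r_i$, where both terms are $\G_{t_i}$-measurable and
\begin{enumerate}
\item[(a)] $\E_{i-1}\e_i=0$, $\e_i=O(1)$ and $r_i=o(\delta^{1/2})$;
\item[(b)] $\E_{i-1}\e_i^{\otimes2}=\gamma_{t_{i-1}}+O(\delta^{1/2})$;
\item[(c)] $\E_{i-1}[\e_i\,\Delta_iM^\T]=O(\delta)$;
\item[(d)] $\mathcal R(\e,N)\to0$ for every square-integrable $(\F_t)$-martingale $N$.
\end{enumerate}
\end{defn}

Property (d) extends in two ways. First, by \eqref{CS}, $N$ may be replaced by martingales $N^n$ that converge to $N$ in $L^2$. Second, $\e_i$ may be multiplied by a $\G_{t_{i-1}}$-measurable variable $p_i=O(1)$. To see this, split according to whether $|p_i|\le y$, and use \eqref{CS} on the other part. This gives $\mathcal R(p\e,N)\le y\,\mathcal R(\e,N)+C\|N_T-N_0\|_2/y$. Now let $n\to\infty$ and then $y\to\infty$.

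\subsection{The lift preserves admissibility}
\begin{lem}\label{lem.lift}
Let $k<K$. If $e^{(k)}$ is admissible with covariance $\widetilde\gamma^{(k)}$, then $e^{(k+1)}$ is admissible with covariance $\widetilde\gamma^{(k+1)}$.
\end{lem}
\begin{proof}
Write $\delta=\delta_k$ and $h=\ell\delta$, so that $h\asymp\delta^{1/2}\asymp1/\ell$. Consider a block $(t,t+h]$ and number its cells $1,\dots,\ell$. Put $c=\widetilde c^{(k)}_t$, $\gamma=\widetilde\gamma^{(k)}_t$ and $z_i=\delta^{-1/2}\Delta_iM$. Let $z^{(k)}_i$ be the subvector of $z_i$ that corresponds to $U^{(k)}$.

\smallskip\noindent\textit{Step 1: decomposition.}
Since $\sum_ia_i=0$, summation by parts gives
\[
A=\sum_i\varphi_i\,\Delta_iU^{(k)}+\frac4\ell\sum_ia_i(\e_i+r_i),\qquad \varphi_i=\frac4\ell\sum_{i'>i}a_{i'} .
\]
The same holds for $A'$, and primes will mark the quantities built from $a_i'$. Both $\varphi_i$ and $\varphi_i'$ equal $\varphi(i/\ell)+O(1/\ell)$, where $\varphi(x)=2\min(x,1-x)$ and $\int_0^1\varphi^2=1/3$. Set $\psi=4\sqrt3/(\ell\sqrt\delta)$, so that $\psi^2=48\theta^{-2}+O(h)$, and define
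\[
\zeta_i=\sqrt3\,\varphi_iz^{(k)}_i+\psi a_i\e_i,\qquad \mu=\ell^{-1/2}\sum_i\zeta_i=O(1).
\]
The $r_i$ contribute $o(\ell^{1/2}\delta^{1/2})=o(h^{1/2})$ to $(3/h)^{1/2}A$. By IV, applied on the grid of mesh $h$, the drift contributes $\beta+o(h^{1/2})$, where $\beta=O(h^{1/2})$ is $\G_t$-measurable. Therefore
\[
(3/h)^{1/2}A=\mu+\beta+o(h^{1/2}),\qquad (3/h)^{1/2}A'=\mu'+\beta'+o(h^{1/2}).
\]
The products $\mu\beta'^\T$ and $\beta\mu'^\T$ are $O(h^{1/2})$ and have zero $\E_t$-mean.

The first component of $e^{(k+1)}$ is the block average of $U^{(k)}_{t_{i-1}}-U^{(k)}_t+\e_i+r_i$. The terms coming from $M$ and $\e_i$ average to $O(h^{1/2})$ and have zero $\E_t$-mean. The remaining terms are $O(h)$. Thus, with $Q=(\mu\mu'^\T+\mu'\mu^\T)/2$,
\begin{equation}\label{decomp}
e^{(k+1)}=(0,\,Q-c)+\nu+o(h^{1/2}),\qquad \E_t\nu=0,\quad\nu=O(h^{1/2}).
\end{equation}

\smallskip\noindent\textit{Step 2: property (a).}
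Martingale differences are orthogonal, so $\E_t[\mu\mu'^\T]=\ell^{-1}\sum_i\E_t[\zeta_i\zeta_i'^\T]$. The terms containing $\e_i^{\otimes2}$ vanish because $a_ia_i'=0$. The mixed terms are $O(\delta^{1/2})=O(h)$ by (c). Finally, $\E_t[(z^{(k)}_i)^{\otimes2}]=c+O(h)$ and $3\ell^{-1}\sum_i\varphi_i\varphi_i'=1+O(h)$. Hence $\E_tQ=c+O(h)$. By \eqref{decomp}, property (a) holds at mesh $h$ with
\[
\e^+=(0,\,Q-\E_tQ)+\nu .
\]

\smallskip\noindent\textit{Step 3: properties (b) and (c).}
By (b), (c) and III, the $\E_{i-1}$-covariance of $(z_i,\e_i)$ is $\diag(\widetilde c_t,\gamma)+O(h^{1/2})$. So Lemma \ref{gauss} applies to $x_i=(\zeta_i,\zeta_i',z_i)$. The normalized sum of these vectors is $(\mu,\mu',h^{-1/2}(M_{t+h}-M_t))$.

Centered Gaussian vectors have zero third moments. Therefore each entry of $Q$ has $\E_t$-covariance $O(h)$ with $M_{t+h}-M_t$. The same is true of $\nu$, by Cauchy--Schwarz. This proves (c).

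In the Gaussian approximation, $\mu$ and $\mu'$ each have covariance $c+24\theta^{-2}\gamma$, and their cross-covariance is $c$, all up to $O(h)$. Write
\[
Q=\Big(\frac{\mu+\mu'}2\Big)^{\otimes2}-\Big(\frac{\mu-\mu'}2\Big)^{\otimes2}.
\]
Under the Gaussian law with exactly these covariances, the two vectors in brackets are independent. Their covariances are $c+12\theta^{-2}\gamma$ and $12\theta^{-2}\gamma$. Lemma \ref{gauss} thus shows that the $\E_t$-covariance of $Q$ is
\[
\Sigma(c+12\theta^{-2}\gamma)+\Sigma(12\theta^{-2}\gamma)+O(h^{1/2}).
\]
Since $\nu=O(h^{1/2})$, this proves (b).

\smallskip\noindent\textit{Step 4: property (d).}
By \eqref{CS}, terms of order $O(h^{1/2})$ may be ignored. Terms that are $\G_t$-measurable contribute zero. Let $\mu_i,\mu_i'$ be the partial sums of $\mu,\mu'$. Then
\[
\mu\mu'^\T=\ell^{-1/2}\sum_i\big(\mu_{i-1}\zeta_i'^\T+\zeta_i\mu_{i-1}'^\T\big)+\frac1\ell\sum_i\zeta_i\zeta_i'^\T .
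\]
The last average differs from $\ell^{-1}\sum_i\E_{i-1}[\zeta_i\zeta_i'^\T]$ by $O(\ell^{-1/2})$. It is therefore $\G_t$-measurable up to $O(h^{1/2})$, and may be ignored. Each entry of the first sum is a finite sum of terms
\[
\ell^{-1/2}\sum_ip_i\e_i\qquad\text{and}\qquad\ell^{-1/2}\sum_ip_iz_i ,
\]
where $\e_i$ and $z_i$ now denote single coordinates. Here $p_i=O(1)$ is $\G_{t_{i-1}}$-measurable and $\E_tp_i=0$.

For a term of the first kind,
\[
h^{1/2}\,\E_t\Big[\ell^{-1/2}\sum_ip_i\e_i\,(N_{t+h}-N_t)\Big]=\delta^{1/2}\sum_i\E_t\big[p_i\e_i\,\Delta_iN\big].
\]
The $L^1$ norms of these variables, summed over blocks, are at most $\mathcal R(p\e,N)$, which tends to zero.

For a term of the second kind, let $F^n=\mathrm d\langle M,N\rangle/\mathrm dt$, and take $\bar F^n$ from IV on the grid of mesh $h$. Then
\[
h^{1/2}\,\E_t\Big[\ell^{-1/2}\sum_ip_iz_i\,(N_{t+h}-N_t)\Big]=\sum_i\E_t\Big[p_i\int_{t_{i-1}}^{t_i}(F^n_u-\bar F^n_u)\ds u\Big].
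\]
We could subtract $\bar F^n$ because it is $\G_t$-measurable on the block and $\E_tp_i=0$. The sum of the $L^1$ norms over blocks is at most $C\|F^n-\bar F^n\|_{L^2(\Prob\otimes\mathrm dt)}$, which tends to zero.
\end{proof}

\begin{lem}\label{lem.adm}
The array $e^{(K)}$ is admissible with covariance $\widetilde\gamma^{(K)}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem.lift}, it is enough to treat the initial array.

In the noisy case, let $r_i=O(\Delta_n)$ be the drift part of $\Delta_iU^{(0)}$. Let $\e_i$ be its martingale part plus $\widetilde\Lambda_{t_i}\chi_i$. The martingale part is $O(\Delta_n^{1/2})$. The vector $\chi_i$ is centered and independent of $\F$, of $\widetilde W$ and of the earlier noise variables. Properties (a)--(c) follow at once, and (d) follows from \eqref{CS}.

In the exact case, put $h=\Delta_n$ and divide each observation interval into $\ell=\lceil1/h\rceil$ auxiliary cells. Then \eqref{decomp} holds for $k=0$ with $\zeta_i=\zeta_i'=z_i^{(0)}$, by the same treatment of the drift. Steps 2--4 above apply with $\e_i=0$ and $\gamma=0$, and with the weights $\sqrt3\varphi_i$ and $\sqrt3\varphi_i'$ replaced by $1$.
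\end{proof}

\subsection{Linearization}
Write $\delta=\delta_K$, $\gamma=\widetilde\gamma^{(K)}$ and $e^{(K)}_i=\e_i+r_i$. In this subsection and the next, we replace $g$ by a compactly supported $\mathcal C^3$ function that equals $g$ near $\mathcal K$. We also compute $\bar Y_j$ and $\widehat\gamma_j$ from the modified proxies $\widetilde Z_{t_{i-1}}+e^{(K)}_i$. Define
\[
\mathcal T_n=\delta^{-1/2}H\sum_{j<J}T_j,\qquad
T_j=g(\bar Y_j)-\frac1{2w}\nabla^2g(\bar Y_j):\widehat\gamma_j-\frac1H\int_{s_j}^{s_{j+1}}g(\widetilde Z_u)\ds u .
\]
Let $s(i)$ be the left end of the window that contains cell $i$.

\begin{lem}\label{lem.lin}
The difference $\mathcal T_n-\delta^{1/2}\sum_i\nabla g(\widetilde Z_{s(i)})\,\e_i$ tends to zero in $L^1$. Moreover, $\|\mathcal T_n\|_1\le C$, with a constant as in III.
\end{lem}
\begin{proof}
By \eqref{window}, both $H$ and $w^{-3/2}$ are $o(\delta^{1/2})$, and $\delta^{1/2}\lesssim1/w$. Consider a window starting at $s=s_j$ and number its cells $1,\dots,w$. Bars denote averages over these cells. We have
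\[
\bar Y_j-\widetilde Z_s=\bar\e+D+\bar r,\qquad D=\sum_i(1-i/w)\,\Delta_i\widetilde Z ,
\]
with $\bar\e=O(w^{-1/2})$, $D=O(H^{1/2})$ and $\bar r=o(\delta^{1/2})$. The $i$-th proxy minus $\bar Y_j$ equals $\e_i+O(w^{-1/2})$. Hence (b) and Burkholder's inequality give
\begin{equation}\label{spot}
\bar Y_j-\widetilde Z_s=O(w^{-1/2}),\qquad \widehat\gamma_j-\gamma_s=O(w^{-1/2}).
\end{equation}
The correction term therefore equals $(2w)^{-1}\nabla^2g(\widetilde Z_s):\gamma_s+O(w^{-3/2})$. Next,
\[
\frac1H\int_s^{s+H}(\widetilde Z_u-\widetilde Z_s)\ds u-D=\frac1H\sum_i\int_{t_{i-1}}^{t_i}(t_i-u)\ds\widetilde Z_u=O\big((\delta/w)^{1/2}\big).
\]
So the time average of $g(\widetilde Z)$ over the window is $g(\widetilde Z_s)+\nabla g(\widetilde Z_s)D+o(\delta^{1/2})$. Expanding $g(\bar Y_j)$ to second order around $\widetilde Z_s$, we obtain
\[
T_j=\nabla g(\widetilde Z_s)\,\bar\e+\tfrac12\nabla^2g(\widetilde Z_s):\Gamma_j+o(\delta^{1/2}),\qquad
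\Gamma_j=\bar\e^{\otimes2}-\gamma_s/w+2\bar\e D^\T=O(1/w).
\]

It remains to bound the contribution of $\Gamma_j$. The variables $\Gamma_j-\E_{s_j}\Gamma_j$ are martingale differences. Their contribution to $\mathcal T_n$ has $L^2$ norm at most $C\delta^{-1/2}H^{1/2}/w=Cw^{-1/2}$.

For the conditional means, (b) gives $\E_s\bar\e^{\otimes2}-\gamma_s/w=O(H^{1/2}/w)=o(\delta^{1/2})$. The drift part of $D$ contributes $O(H)$ to $\bar\e D^\T$. Let $N^n$ be the martingale part of $\widetilde Z$, concatenated over the windows. Its contribution to $\E_s[\bar\e D^\T]$ is
\[
\frac1w\sum_i(1-i/w)\,\E_s\big[\e_i(\Delta_iN^n)^\T\big].
\]
The resulting part of $\mathcal T_n$ has $L^1$ norm at most $C\mathcal R(\e,N^n)$, taken coordinatewise. By \eqref{active}, $N^n$ converges in $L^2$ to the continuous martingale part of $Z^{(K)}$ stopped at $\tau$. So this part tends to zero by (d). It is also bounded by a constant, by \eqref{CS}.

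Finally, the linear term is bounded in $L^2$, and every $o(\cdot)$ term above is also $O(\cdot)$. This gives the second claim.
\end{proof}

\subsection{Stable convergence}
Fix $u\in\R$ and put
\[
x_i=u\,\delta^{1/2}\nabla g(\widetilde Z_{s(i)})\,\e_i,\qquad
v_i=u^2\delta\,\nabla g(\widetilde Z_{s(i)})\,\gamma_{t_{i-1}}\nabla g(\widetilde Z_{s(i)})^\T .
\]
Then $0\le v_i\le C\delta$ and $\E_{i-1}x_i^2=v_i+O(\delta^{3/2})$. Let $V_\tau$ be the integral \eqref{avar} taken over $[0,T\wedge\tau]$. On windows that start after $\tau$ we have $\gamma=0$. Dominated convergence therefore gives $\sum_iv_i\to u^2V_\tau$ a.s.

The variables $\mathcal E_i=\exp\sum_{i'\le i}(\mathrm ix_{i'}+v_{i'}/2)$ are uniformly bounded, and
\[
\mathcal E_i/\mathcal E_{i-1}-1=\mathrm ix_i+(v_i-x_i^2)/2+O(\delta^{3/2}).
\]
Let $\eta$ be bounded and $\F$-measurable, and let $N_t=\E[\eta|\F_t]$. Telescoping gives
\[
\E[\eta\,\mathcal E_{Jw}]-\E\eta=\sum_i\E\big[(\mathcal E_i-\mathcal E_{i-1})N_{t_{i-1}}\big]+\sum_i\E\big[(\mathcal E_i-\mathcal E_{i-1})\Delta_iN\big].
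\]
The first sum is at most $C\delta^{1/2}$ in absolute value. The second is at most $C\mathcal R(\e,N)+C\delta^{1/2}$, by \eqref{CS}. Hence $\E[\eta\,\mathcal E_{Jw}]\to\E\eta$.

Apply this with $\eta e^{-u^2V_\tau/2}$ in place of $\eta$. We get $\E[\eta e^{\mathrm i\sum_ix_i}]\to\E[\eta e^{-u^2V_\tau/2}]$. By Lemma \ref{lem.lin},
\begin{equation}\label{stable}
\mathcal T_n\overset{\mathcal L-s}{\longrightarrow}\mathcal{MN}(0,V_\tau).
\end{equation}
By \eqref{spot}, the modified and untruncated version of $\widehat V(g)$ converges in probability to $V_\tau$.

\subsection{Return to the original estimator}
The bounds \eqref{spot} hold in every $L^p$, and $J$ is at most a power of $w$. So the maxima over $j$ of the two errors in \eqref{spot} tend to zero in probability. On $\{\tau>T\}$, outside an event of vanishing probability, every modified $\bar Y_j$ thus lies in the neighbourhood of $\mathcal K$ where $g$ was left unchanged. All modified summands are then bounded by a constant, so truncation does not affect them.

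By \eqref{clean}, the original and modified summands then agree on clean windows. There are at most $L$ other windows, and one incomplete window at the end. Consequently
\[
\big|\delta^{-1/2}[\widehat S(g)-S(g)]-\mathcal T_n\big|\lesssim(L+1)\,\delta^{-1/2}H\log n\longrightarrow0 .
\]
The two versions of $\widehat V(g)$ differ by at most $CLH\log n$.

On $\{\tau>T\}\in\F$ we have $V_\tau=V(g)$, and $\Prob(\tau\le T)$ can be made arbitrarily small. So \eqref{stable} gives the CLT, and $\widehat V(g)$ is consistent. The bounds in this subsection and the bound $\|\mathcal T_n\|_1\le C$ are the same for all models with a given $(L,\mathcal K)$. This proves \eqref{uniform}. \qed

\section{Derivation for Theorem \ref{lower}}
In \eqref{triangular}, we now allow the input $\xi^K$ to be a continuous process adapted to a Brownian motion $W^*$ independent of $(B,W)$. Recall that $\sigma$ has rows $\sigma_1,\dots,\sigma_{K-1}$.

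\begin{lem}\label{couple}
There are constants $C$ and $n_0$ with the following property. Let $n\ge n_0$ and $\lambda>0$, and let two inputs satisfy $\sup_{t\le T}\E|\xi'^K_t-\xi^K_t|^2\le\lambda\varrho_n^2$. Then there are probability measures $\Pi,\Pi'$ on a space carrying factor paths $\xi,\xi'$ and a data vector $\mathbf Y$ such that
\begin{enumerate}
\item[(i)] $(\xi,\mathbf Y)$ follows the first model under $\Pi$, and $(\xi',\mathbf Y)$ follows the second under $\Pi'$;
\item[(ii)] $\sup_{t\le T}\E_\Pi|\xi'^j_t-\xi^j_t|^2\le C\lambda\varrho_n^4$ for $1\le j<K$;
\item[(iii)] the Kullback--Leibler divergence satisfies $\KL(\Pi\,\|\,\Pi')\le C\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $q_K=\varrho_n^2$ and $q_j=q_{j+1}^2$. Then $q_1=1/n$ in the exact case and $q_0=1/n$ in the noisy case. We treat the exact case first.

\smallskip\noindent\textit{Feedback.}
Let $\xi$ solve \eqref{triangular} under $\Prob$. With the same initial values, let $\xi'$ solve
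\[
\mathrm d\xi'^j=\sigma_j(\xi')\ds W-q_{j+1}^{-1}D^j\ds t\quad(1\le j<K),\qquad D=\xi'-\xi .
\]
These equations have Lipschitz coefficients. For $j<K$,
\begin{equation}\label{Dj}
D^j_t=\int_0^te^{-(t-u)/q_{j+1}}\big[\sigma_j(\xi'_u)-\sigma_j(\xi_u)\big]\ds W_u .
\end{equation}
Let $d_j=\sup_{t\le T}\sum_{i\le j}\E|D^i_t|^2$, which is finite. The row $\sigma_i$ depends only on the coordinates up to $i+1$, and $q_i$ increases with $i$. The It\^o isometry therefore gives
\[
d_j\le Cq_{j+1}d_{j+1}\qquad(j<K).
\]
In particular $d_K\le Cq_Kd_K+\lambda q_K$, so $d_K\le2\lambda q_K$ for large $n$. Downward induction yields
\begin{equation}\label{dj}
d_j\lesssim\lambda q_j\qquad(j\le K).
\end{equation}

\smallskip\noindent\textit{Change of measure.}
Let $v$ be the product of $\sigma^\T(\sigma\sigma^\T)^{-1}$, evaluated at $\xi'$, and the vector $(D^j/q_{j+1})_{j<K}$. If there are no such coordinates, put $v=0$. By \eqref{dj},
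\[
\E|v_t|^2\lesssim\sum_{j<K}\lambda q_j/q_{j+1}^2\lesssim\lambda .
\]
The integrands in \eqref{Dj} are bounded. So for each $n$ there is $\epsilon>0$ with $\sup_{t\le T}\E\exp(\epsilon|v_t|^2)<\infty$. By Jensen's inequality, Novikov's condition holds on all sufficiently short intervals. This implies that $\exp(\int_0^T v^\T\mathrm dW-\frac12\int_0^T|v|^2\mathrm dt)$ is the density of a probability measure $\mathbb Q$ \cite[Corollary 3.5.14]{ks91}.

Put $W'=W-\int v\ds t$. Under $\mathbb Q$, the triple $(B,W',W^*)$ is a standard Brownian motion, and $\mathrm d\xi'^j=\sigma_j(\xi')\ds W'$. Moreover,
\[
\KL(\Prob\,\|\,\mathbb Q)=\tfrac12\E\int_0^T|v_t|^2\ds t\lesssim\lambda .
\]

\smallskip\noindent\textit{The observations.}
Let $\mathrm dX'=s(\xi'^1)\ds B+\sigma_0(\xi'^1)\ds W'$, with $X'_0=X_0$. Let $\Pi$ be the $\Prob$-law of $(W,W^*)$ together with the sampled values of $X$. Let $\Pi'$ be the $\mathbb Q$-law of $(W,W^*)$ together with the sampled values of $X'$. Both $\xi$ and $\xi'$ are functions of $(W,W^*)$. So (i) holds, and (ii) follows from \eqref{dj}.

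Given $(W,W^*)$, the observed increments are independent Gaussian variables under each measure. Their variances lie between two positive multiples of $\Delta_n$. Over one observation interval, their means and variances differ by
\[
\int\big[\sigma_0(\xi'^1)-\sigma_0(\xi^1)\big]\ds W-\int\sigma_0(\xi'^1)\,v\ds t
\qquad\text{and}\qquad\int\big[s^2(\xi'^1)-s^2(\xi^1)\big]\ds t .
\]
Since $d_1\lesssim\lambda\Delta_n$, these have second moments at most $C\lambda\Delta_n^2$ and $C\lambda\Delta_n^3$ under $\Prob$. The divergence between two such Gaussian laws is at most a constant times the squared difference of means over $\Delta_n$, plus a constant times the squared difference of variances over $\Delta_n^2$. Each interval thus contributes at most $C\lambda\Delta_n$ in expectation. The chain rule for $\KL$ gives (iii).

\smallskip\noindent\textit{The noisy case.}
Add $\xi^0=X$ to the factors, and use $(B,W)$ as the driving Brownian motion. The new row $(s,\sigma_0)$ depends only on $\xi^1$. The enlarged matrix $\sigma$ is still uniformly nondegenerate, because $\inf s>0$ and $\sigma_0$ is bounded. Repeat the feedback construction and the change of measure for $0\le j<K$. This gives $d_0\lesssim\lambda/n$. Given the Brownian paths, the data are independent Gaussian variables of fixed variance, with means $\xi^0_{i\Delta_n}$ or $\xi'^0_{i\Delta_n}$. Their expected divergence is at most $Cnd_0\lesssim\lambda$.
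\end{proof}

To prove Theorem \ref{lower}, choose $a_0>0$ with $p=\Prob_{\vartheta_0}(|I|>3a_0)>0$. Apply Lemma \ref{couple} to the constant inputs $\vartheta_0$ and $\vartheta_0+\sqrt\lambda\varrho_n$. By Pinsker's inequality, we can fix $\lambda$ so small that the total variation distance between $\Pi$ and $\Pi'$ is at most $p/2$.

Let $S$ and $S'$ be the targets computed from $\xi$ and $\xi'$. By (ii) and Taylor's formula,
\[
\E_\Pi\big|S'-S-\sqrt\lambda\varrho_nI\big|\lesssim\varrho_n^2 .
\]
With $a=a_0\sqrt\lambda$, it follows that $\liminf_n\Pi(|S'-S|>2a\varrho_n)\ge p$. On this event, any estimator misses one of the two targets by more than $a\varrho_n$. Hence, uniformly over estimators,
\[
\Pi\big(|\widetilde S_n-S|>a\varrho_n\big)+\Pi'\big(|\widetilde S_n-S'|>a\varrho_n\big)\ge p/2-o(1).
\]
By (i), these are the error probabilities at the two parameter values. \qed

\section{Derivation for Propositions \ref{leverage}, \ref{factors} and \ref{detect}}
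\subsection{Proposition \ref{leverage}}
Apply Theorem \ref{CLT} with $\mathcal O=\{c>0,\ v>0\}$. By \eqref{gamma}, $12\theta^{-2}\gamma^{(1)}=\diag(0,xv)$. The block of $\gamma^{(2)}$ that corresponds to $(\zeta,v)$ is therefore
\[
\begin{pmatrix}cv(1+x)+\zeta^2&2\zeta v(1+x)\\ 2\zeta v(1+x)&2v^2[(1+x)^2+x^2]\end{pmatrix}.
\]
The row of $\gamma^{(2)}$ that corresponds to $c^{(0)}$ is zero. The gradient of $g$ in $(\zeta,v)$ is $((cv)^{-1/2},-\rho/(2v))$. Substituting into \eqref{avar} gives the stated integrand. It is at least $1/2$, so Corollary \ref{feasible} applies without conditioning.

For optimality, take $K=2$ and $\phi=2+\tanh$ in \eqref{triangular}, with
\[
s=\phi/\sqrt2,\qquad\sigma_0=(\phi/\sqrt2,\ 0),\qquad\sigma_1=(\sin\vartheta,\ \cos\vartheta).
\]
Then $\rho_t=\sin\vartheta/\sqrt2$, and Theorem \ref{lower} applies at $\vartheta_0=0$. \qed

\subsection{Proposition \ref{factors}}
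The sequence $r_k$ is nondecreasing and bounded by $m$. The minors of $Df_k$ are analytic on the connected set $\mathcal D$. Hence $\rank Df_k=r_k$ outside a closed Lebesgue-null set.

Suppose that $r_{k+1}=r_k$. At a point where $\rank Df_k=r_k$, select $r_k$ components of $f_k$ with independent gradients, and call this vector $\pi$. Complete $\pi$ to a coordinate system on a small box. Since $\rank Df_{k+1}\le r_k$, the gradient of each component of $f_{k+1}$ lies in the row space of $D\pi$. So $f_{k+1}$ is a function of $\pi$ on the box. In particular,
\begin{equation}\label{closed}
D\pi\,\mathsf a\,D\pi^\T=\bar{\mathsf a}(\pi)
\end{equation}
for a smooth positive definite $\bar{\mathsf a}$. If $f_j=F(\pi)$, then $Df_j\,\mathsf a\,Df_j^\T=(DF\,\bar{\mathsf a}\,DF^\T)(\pi)$. By induction, every $f_j$ is a function of $\pi$ on the box. Thus $\rank Df_j\le r_k$ on an open set, and by analyticity everywhere. This shows $r_k=r^*$ and proves the first assertion.

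\smallskip\noindent(a) Assumption \ref{A1} holds for all $K$, and $c^{(k)}_t$ has the rank of $Df_k(\xi_t)$. A diffusion with locally bounded coefficients and locally uniformly elliptic diffusion matrix spends zero time in any Lebesgue-null set, by Krylov's estimate \cite[Section 2.2]{k80}. So a.s.\ $\rank c^{(k)}_t=r_k$ for almost every $t$.

For a positive semidefinite matrix $c$, the number $\mathsf e_j(c)$ is positive if $\rank c\ge j$ and zero otherwise. By Theorem \ref{CLT}, $\widehat S_{k,j}$ has an a.s.\ positive limit in probability when $j\le r_k$. When $j>r_k$, it tends to zero at a polynomial rate. Hence $\Prob(\widehat r_k=r_k)\to1$ for each $k$. Using this for $k\le m$, together with the first assertion, proves (a).

\smallskip\noindent(b) The process $X'$ also satisfies Assumption \ref{A1} for all $K$. All its matrices $c^{(k)}$ have rank less than $r^*$. Choose $k$ with $r_k=r^*$, and compute $\widehat S_{k,r^*}$ from exact observations. The event $\{\widehat S_{k,r^*}>1/\log n\}$ has probability tending to one under the law of $X$, and to zero under the law of $X'$. The two laws are therefore at total variation distance one.

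\smallskip\noindent(c) Take $k$ with $r_k=r^*$ and start $\xi$ at a point where $\rank Df_k=r^*$. Construct $\pi$ as above. On a small ball around this point, the drift of $\pi(\xi)$ is bounded and its diffusion matrix \eqref{closed} is uniformly positive definite. A Girsanov transformation with bounded integrand removes this drift until the ball is left. Up to that time, $\pi(\xi)$ then solves $\mathrm d\pi=\bar{\mathsf a}(\pi)^{1/2}\mathrm d\bar W$ for an $r^*$-dimensional Brownian motion $\bar W$. Finally, $f=f_0$ is a function of $\pi$ on the ball. \qed

\subsection{Proposition \ref{detect}}
For $k\le K$, the layer $Z^{(k)}$ is a smooth function of $(X,\xi^1,\dots,\xi^k)$, and this function does not involve $\eta$. By \eqref{gk} it has a smooth left inverse, so its Jacobian has rank $k+1$. The elliptic state vector has dimension $K+1$ when $\eta>0$. It has dimension $K$ when $\eta=0$, after the constant $\xi^K$ is dropped. This gives the values of $r^*$.

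\smallskip\noindent(a) Apply Lemma \ref{couple} to the inputs $0$ and $\eta_nW^*$, with $\lambda=T\eta_n^2/\varrho_n^2\to0$. Pinsker's inequality gives the claim.

\smallskip\noindent(b) The coefficients of \eqref{cascade} are bounded uniformly in $\eta\in[0,1]$. Stopping the state on leaving a large ball shows that these models form a uniform family for $g_K$. By \eqref{uniform}, $[\widehat S(g_K)-S(g_K)]/\varrho_n$ is bounded in probability under both hypotheses. Moreover $S(g_K)=\eta\int_0^TW^*_t\ds t$, and this integral is a nondegenerate Gaussian variable. The threshold $(\eta_n\varrho_n)^{1/2}$ is of larger order than $\varrho_n$ and of smaller order than $\eta_n$. So both error probabilities tend to zero. \qed

\end{document}
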